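# Von Neumann's law from a single scalar phase field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase field crystal equation can produce foams from one scalar field, but the evidence that they obey von Neumann's law is numerical and approximate. We propose a scalar free energy in which a suction acts only on thick regions of liquid, and analyze it in two dimensions. In the sharp interface limit we prove that bubbles never merge or split. In the further limit of thin films, every bubble obeys an exact growth law at any liquid fraction. Von Neumann's law follows for bubbles with threefold vertices, with an explicit error that falls as the inverse square root of the bubble size. The results hold over any time interval, through neighbor switching and bubble disappearance, with no regularity assumed of the evolution.

---

A model of a coarsening foam must let gas pass between bubbles while keeping the films intact. Most methods do this by telling the bubbles apart, with a label, a mesh or a field for each one. A single scalar field is more economical, but under ordinary phase field dynamics two nearby interfaces attract and annihilate. Guttenberg, Goldenfeld and Dantzig [1] found that the phase field crystal (PFC) equation [2] avoids this fate at large undercooling. By altering its wavelength selection they obtained a scalar model of foams.

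The standard test of such a model is von Neumann's law [3]
$$
\frac{dA}{dt}=\frac{\pi}{3}(n-6) \tag{1}
$$
for the area of an $n$-sided bubble in a dry two-dimensional foam, in units where film velocity equals curvature. In Ref. [1] the test was numerical. The mean radius grew with exponent $0.43$, or $0.47$ at early times, in place of $1/2$, and the shortfall was attributed to the foam becoming wetter.

Other scalar models protect thin layers by competing interactions [4], by near-contact forces or kinetic rules [5], or by a penalty on the skeleton [6]. Equation (1) has also been derived heuristically for reaction–diffusion patterns [7]. We know of no proof of it for any of these models. Rigorous limits have used several fields, and assumed convergence of the energy [8] or smoothness of the motion [9] until Laux and Takasao [10] obtained a global, unconditional result with one field per phase. Their limit is a Brakke flow, defined by an energy inequality. They leave open whether its interfaces have unit density, on which the usual derivation of Eq. (1) relies.

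In this paper we give a model with one scalar field for which the survival of the films and the growth law are theorems. We replace wavelength selection by a rectified quadratic term, and conservation of liquid by contact with a reservoir. The first change prevents coalescence, and the second supplies the drainage that was missing in Ref. [1].

*Equilibrium Films and Borders:-* Let $\phi=1$ denote gas and $\phi=-1$ liquid in a periodic square cell. Let $K\ge0$ be a smooth radial kernel of unit integral, supported in the unit disc. Write $K_h(x)=h^{-2}K(x/h)$ and $[s]_-=\max(-s,0)$. We take
$$
F=\int\Big(\frac{\epsilon}{2}|\nabla\phi|^2+\frac{(1-\phi^2)^2}{2\epsilon}+\frac{4p}{3}\,[K_h*\phi]_-^2\Big)dV , \tag{2}
$$
with $p>0$. The relaxation $\epsilon\,\partial_t\phi=-\delta F/\delta\phi$ is
$$
\partial_t\phi=\nabla^2\phi+\frac{2\phi(1-\phi^2)}{\epsilon^2}+\frac{2}{3\epsilon}f[\phi],\qquad f[\phi]=4p\,K_h*[K_h*\phi]_- . \tag{3}
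$$
Without the rectifier, the last term of Eq. (2) would be a Fourier multiplier, like the wavelength selection of the PFC model. With it, the term is a weighted density functional [11] that charges only for liquid which is thick on the scale $h$. Penalties on the space between cells are familiar in multi-field models [10,12].

We will show that as $\epsilon\to0$ the field tends to a step function $\Phi=\pm1$, whose interfaces $\Gamma$ move by
$$
v=-\kappa+f,\qquad f=f[\Phi],\qquad 0\le f\le M\equiv4p . \tag{4}
$$
Here $v$ is the velocity along the normal $\nu$ pointing out of the gas, and $\kappa>0$ on a convex bubble.

At an isolated flat interface, $S=K_h*\Phi$ rises from $-1$ to $1$, and $f=2p\int_{-1}^0(-S)\,dS=p$. At a flat film thinner than a fixed multiple of $h$, we have $K_h*\Phi\ge0$ everywhere, so $f=0$. For small $h$, a static foam thus has straight films joined by Plateau borders whose sides have radius $1/p$.

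We start from $N$ bubbles per cell, each a smooth topological disc, with disjoint closures. The initial field is $\tanh(d_0/\epsilon)$, where $d_0$ is the signed distance, positive in the gas. Periodic images count as different bubbles, and lengths and integrals are per cell. We fix $p$ and an arbitrary final time $T$.

Equation (4) lowers $E=|\Gamma|+p\int[K_h*\Phi]_-^2\,dV$ at the rate $\int v^2ds$. Let $E_0$ be the initial perimeter plus $p$ times the initial liquid area. Jensen's inequality gives $E(0)\le E_0$, so for every $h$
$$
|\Gamma(t)|+\int_0^t\!\!\int_\Gamma v^2\,ds\,dt'\le E_0 . \tag{5}
$$

*Dynamics:-* We first show that the films survive.

**Theorem 1.** *For all sufficiently small $h$, Eq. (4) has a solution on $[0,T]$ made of smooth embedded closed curves that never touch one another. A bubble can end only by shrinking to a point. As $\epsilon\to0$, the solution of Eq. (3) tends to $1$ inside these curves and to $-1$ outside, locally uniformly.*

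The map $\Phi\mapsto f$ is Lipschitz from $L^1$ to every $C^k$, so short-time existence follows by the usual contraction argument. To continue the solution we compare chords with arcs. This method is due to Huisken [13], and was developed by Andrews and Bryan [14] and, for a global forcing, by Dittberner [15]. Here we need separate comparisons for the gas and the liquid.

Take points $x,y$ on a curve of length $L$, at distance $d$ and arc distance $\ell\le L/2$. For $a>0$ define
$$
\psi=\ell(1-\ell/L),\qquad G_a=a\ln(1+\psi/a). \tag{6}
$$
The function $G_a$ increases with $a$ and $\ell$, and is smooth across $\ell=L/2$. It is strictly concave in $\ell$, hence strictly subadditive. On a smooth curve $d=\ell-O(\ell^3)$, so $d>G_a$ for small $\ell>0$.

Let $\dot a=-20M^2a-m(t)$, with $m\ge0$ and $Ma\le1/10$. Suppose that $Z=d-G_a$ has a local minimum at a pair $x\ne y$ whose chord meets the curve only at its ends. We claim that
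$$
\partial_tZ\ge\frac{a}{20(a+\psi)^2}+m\,\partial_aG_a\pm\big(f(x)+f(y)\big)\sin\theta . \tag{7}
$$
Here $\theta$ is the angle between chord and curve, and the upper sign applies when the chord is inside the bubble.

To see this, put $q=a/(a+\psi)$, $\xi=\ell/L$ and $c=1-2\xi$. Then
$$
\partial_\ell G_a=qc,\qquad \partial_LG_a=q\xi^2,\qquad \partial_\ell^2G_a=-\frac q\ell\Big[\frac{(1-q)c^2}{1-\xi}+2\xi\Big],
$$
and $\partial_aG_a=\ln(1/q)-(1-q)\ge(1-q)^2/2$.

Stationarity gives $\cos\theta=qc$ at both ends. Since the chord lies on one side of the curve, the two tangents are mirror images about it, and the arc turns by at least $2\theta$. Let $X(s)$ be the curve and $w=(y-x)/d$. Moving both ends at unit speed so as to lengthen the arc, the second derivative test gives $w\cdot(X_{ss}(y)-X_{ss}(x))\ge4\partial_\ell^2G_a$. As $\partial_tX=X_{ss}+f\nu$,
$$
\partial_td\ge4\partial_\ell^2G_a\pm\big(f(x)+f(y)\big)\sin\theta .
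$$

Line elements stretch at the rate $\kappa v\le-\frac{19}{20}\kappa^2+5M^2$. By Cauchy–Schwarz, $\int\kappa^2ds$ is at least $4\theta^2/\ell\ge8(1-qc)/\ell$ on the arc, and at least $4\pi^2/L$ on the whole curve. Using $1-qc=2\xi+c(1-q)$ and $\ell\,\partial_\ell G_a+L\,\partial_LG_a=a(1-q)$, we obtain
$$
\partial_tZ\ge\frac{4qB}{\ell}-5M^2a(1-q)-\dot a\,\partial_aG_a\pm\big(f(x)+f(y)\big)\sin\theta ,
$$
$$
B=\xi\Big[\tfrac{19}{20}(4-8\xi+\pi^2\xi^2)-2\Big]+(1-q)c^2\Big[\tfrac{19}{10}-\frac{2}{1+c}\Big].
$$
The first bracket exceeds $1/4$, and the second is at least $c-1/10$. Hence $B\ge(1-q)/10$ for $\xi\le1/4$, and $B\ge1/16-1/1000$ otherwise. In both cases $B\ge(1-q)/20$, so $4qB/\ell\ge q^2/(10a)$.

The terms in $M^2$ sum to at least $5M^2a(1-q)(1-2q)$. This is nonnegative for $q\le1/2$, and at least $-5M^2a/8\ge-q^2/(40a)$ otherwise. Equation (7) follows.

We apply it first to the gas. Choose $a_0\le1/(10M)$, independent of $h$, so that $d>G_{a_0}$ on the initial curves. Let $a=a_0e^{-20M^2t}$, and let $d_\Omega$ be the length of the shortest path within a closed bubble $\Omega$. Then
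$$
d_\Omega>G_a \tag{8}
$$
for all distinct boundary points, as long as the solution exists.

Indeed, at a first equality the shortest path cannot touch the boundary between its ends, by subadditivity. It is therefore a chord. It is not tangent to the curve, since sliding that end along it would reduce $d_\Omega$ at unit rate, while $|\partial_\ell G_a|<1$. So $d_\Omega=d$ for nearby pairs and times. Equation (7) with the upper sign and $f\ge0$ gives $\partial_tZ>0$, which is impossible at a first equality.

Because the gas stays thick, it switches off the suction in any narrow gap.

**Lemma.** *There is a constant $R$, depending only on $K$, such that the following holds for small $h$. Let $x,y\in\Gamma$ lie on bubbles of diameter at least $Rh$, with $|x-y|\le h/R$. If they lie on different bubbles, or if $\ell(x,y)\ge Rh$, then $f(x)=f(y)=0$.*

Since $L\ge2Rh$, Eq. (8) gives $\ell\le(1+\delta)d_\Omega$ whenever $d_\Omega\le60h$. Here $\delta$ is as small as we please if $R$ is large and $h$ is small. Choose $x^*$ on the same curve as $x$, with $|x^*-x|\ge Rh/2$.

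For almost every $\rho<2h$, the circle of radius $\rho$ about $x$ meets $\Omega$ in finitely many arcs. One of them, $\mathcal C$, separates $x$ from $x^*$. Its ends satisfy $d_\Omega\le4\pi h$, so the short boundary arc between them is the one through $x$. All of $\mathcal C$ therefore lies within $d_\Omega\le30h$ of $x$.

Suppose that $\mathcal C$ subtends an angle $\Theta<\pi$. As $\Omega$ is simply connected, the shortest path between the ends of $\mathcal C$ stays in the convex hull of $\mathcal C$, at distance at least $\rho\cos(\Theta/2)$ from $x$. This path separates $x$ from $x^*$, and hence so does one of its straight pieces, with ends $y_1,y_2$ on the boundary. Then
$$
|y_1-x|+|x-y_2|\le\ell(y_1,y_2)\le(1+\delta)|y_1-y_2| .
$$
So $x$ lies in a thin ellipse, within $O(\rho\sqrt\delta)$ of that piece. It follows that $\Theta\ge\pi-O(\sqrt\delta)$.

Integrating over $\rho$, the gas within $d_\Omega\le30h$ of $x$ fills at least a fraction $1/2-O(\sqrt\delta)$ of the disc of radius $2h$ about $x$. The same holds for $y$. These two sets of gas are disjoint, since otherwise $\ell(x,y)<Rh$. Liquid thus occupies only a fraction $O(\sqrt\delta+1/R)$ of either disc. For large $R$, this makes $K_h*\Phi$ positive within distance $h$ of $x$ and of $y$, which proves the lemma.

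The lemma excludes very small bubbles, but these are short-lived. Let $t_j$ be the first time at which bubble $j$ has diameter $Rh$. Comparison with a shrinking circle shows that it cannot persist beyond $t_j+R^2h^2$. Set $m=3M$ on the intervals $(t_j,t_j+R^2h^2]$ and $m=0$ elsewhere, and let
$$
\dot b=-20M^2b-m,\qquad b(0)=h^{3/2}.
$$
Since $\int m\,dt\le3MNR^2h^2$, the length $b$ remains of order $h^{3/2}$ on $[0,T]$. We claim that
$$
d>G_b\ \text{ on each curve},\qquad d>b\ \text{ between different curves}. \tag{9}
$$

Both hold initially. At a first equality on one curve, subadditivity prevents the chord from meeting that curve between its ends, so Eq. (7) applies with $b$ in place of $a$. For an inside chord, $\partial_tZ>0$ at once. For an outside chord the last term is at least $-2M$, and there are two cases.

- If $\psi\le Rh$, the first term of Eq. (7) is at least of order $h^{-1/2}$ and dominates.
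- If $\psi>Rh$, then $d\le b\ln(1+E_0/b)\le h/R$ and $\partial_bG_b\ge1$. Either the lemma gives $f(x)=f(y)=0$, or the bubble is small and $m=3M$.

In each case $\partial_tZ>0$, a contradiction. At a first equality between two curves, $x$ and $y$ are nearest points, where curvature cannot decrease $d$. Then $\partial_t(d-b)\ge20M^2b+m-f(x)-f(y)$, which is positive by the same alternative. This proves Eq. (9).

While $L$ is bounded below, Eq. (9) gives $d\ge\ell-C\ell^2$. The mean square deviation of the tangent from its average over an arc is $1-(d/\ell)^2\le2C\ell$. By Campanato's criterion the curves are uniformly $C^{1,1/2}$, and parabolic regularity then bounds their curvature. The solution therefore continues until some curve shrinks to a point. We remove that point and go on, with $f$ still smooth in space and continuous in time. This happens at most $N$ times.

It remains to let $\epsilon\to0$. The energy bound gives a subsequence along which $\phi$ converges in $L^1$, uniformly in time, to some $\tilde\Phi=\pm1$ [16]. Hence $f[\phi]\to g=f[\tilde\Phi]$ uniformly.

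We use the following theorem [17]. If $f[\phi]$ in Eq. (3) is replaced by a given smooth forcing $g$, then $\phi\to\pm1$ locally uniformly in the two open phases of the level set flow $v=-\kappa+g$. It extends to our forcing by comparison with smooth functions just above and below $g$, and by the stability of level set solutions.

Suppose that $g=f[\Phi]$ up to a time $t_0\ge0$. Until then the level set flow is the classical one, and comparison with circles shows that an extinct curve leaves nothing behind. For a short time after $t_0$, the curves parallel to $\Gamma$ at distance $\eta(t)$ are barriers, provided that $\dot\eta=C\eta+\sup|g-f[\Phi]|$. The fields $\tilde\Phi$ and $\Phi$ differ only between these barriers, so $\sup|g-f[\Phi]|\le C\eta$. Letting $\eta(t_0)\to0$, Gronwall's inequality gives $\tilde\Phi=\Phi$ on that interval. Thus $\tilde\Phi=\Phi$ on all of $[0,T]$, and Theorem 1 is proved.

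*Results:-* We now let $h\to0$, and treat wet foams first. By Eq. (5), each bubble has bounded perimeter and sweeps out an area of at most $E_0|t-t'|^{1/2}$ between two times. Along a subsequence, the bubbles therefore converge in $L^1$, uniformly in time. The following statements hold for any such limit.

**Theorem 2.** *For almost every $t$, each surviving bubble is bounded by a closed $C^1$ curve with square integrable curvature. Each point of these curves is either wet, with liquid on one side, or lies on a film where exactly two sheets touch face to face. If bubble $i$ has area $A_i>0$ and wet perimeter $W_i$, then*
$$
\frac{dA_i}{dt}=pW_i-2\pi . \tag{10}
$$
*Moreover, with $V=p-\kappa$,*
$$
\int_0^TD\,dt\le E_0,\qquad D(t)=\int_{\rm wet}V^2\,ds . \tag{11}
$$

Since $\kappa=f-v$, Eq. (5) bounds $\int\!\!\int\kappa^2\,ds\,dt$ independently of $h$. By Fatou's lemma, for almost every $t$ there is a further subsequence on which $\int\kappa^2ds\le Y$, for some finite $Y$. Every curve present then has $L\ge4\pi^2/Y$. We may assume that the curves converge in $C^1$, and their curvatures weakly in $L^2$.

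By Eq. (8), a short chord through the gas cuts off a short arc, and so is nearly tangent to the curve. Each sheet therefore has behind it a layer of gas whose depth is independent of $h$. It follows that a bubble survives in the limit exactly when its curve does. It also follows that at most two sheets meet at a point, and that they meet face to face.

The wet points are those at which the limiting gas has density $1/2$, so they do not depend on the further subsequence. A bubble may form a film with itself, and nothing below depends on where such films lie.

Near a wet point there is a single sheet, flat on the scale $h$, so $f\to p$ and $v\rightharpoonup V$. Lower semicontinuity and Fatou's lemma give Eq. (11). On the films, the two sheets have opposite curvatures almost everywhere.

At fixed $h$ we have exactly $dA_i/dt=\int_{\Gamma_i}f\,ds-2\pi$. To prove Eq. (10), we must show that
$$
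U_i=\int_{\Gamma_i}f\,ds-pW_i
$$
tends to zero in $L^1(0,T)$. Along the subsequences above, $U_i$ differs by $o(1)$ from the integral of $f$ over the part of $\Gamma_i$ that converges to films.

Introduce a length $\lambda$, independent of $h$, and put $P_\lambda=K_\lambda*\Phi$. If $\lambda$ is small enough, depending on $Y$, the limit of $P_\lambda$ exceeds $1/2$ on the films. Now $f=v+\kappa$ is nonnegative, and $\kappa P_\lambda$ cancels between the two sheets of a film. Hence
$$
\sum_i|U_i|\le2\int_\Gamma vP_\lambda\,ds+2e_\lambda(t)+o(1),\qquad e_\lambda=\int_{\rm wet}|VP_\lambda|\,ds , \tag{12}
$$
where $e_\lambda$ is evaluated on the limiting foam.

The first term is a total derivative,
$$
4\int_\Gamma vP_\lambda\,ds=\frac{d}{dt}\int\Phi\,(K_\lambda*\Phi)\,dV .
$$
The integral on the right falls short of the cell area by between $0$ and $2\lambda|\Gamma|$. So $|\int\!\!\int vP_\lambda\,ds\,dt|\le\lambda E_0/2$.

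The times at which $\int\kappa^2ds>Y$ have measure $O(1/Y)$. By Eq. (5), they contribute $O(Y^{-1/2})$ to the time integrals of $|U_i|$ and of $\int|v|\,ds$. At the other times all terms of Eq. (12) are bounded, and Fatou's lemma gives
$$
\limsup_{h\to0}\int_0^T\sum_i|U_i|\,dt\le\lambda E_0+2\int_0^Te_\lambda\,dt+O(Y^{-1/2}).
$$
At each wet point $P_\lambda\to0$ as $\lambda\to0$, so $\int e_\lambda\,dt\to0$ by Eq. (11) and dominated convergence. Letting $\lambda\to0$ and then $Y\to\infty$ proves Theorem 2.

For an isolated circle, Eq. (10) reads $\dot r=p-1/r$, the attachment-limited law of Wagner [18]. At general liquid fraction we use the effective number of sides of Fortuna *et al.* [19],
$$
n_i^{\rm eff}=\frac3\pi\int_{{\rm wet},\,i}\kappa\,ds .
$$

For dry foams we want the actual number of sides. A Plateau border is a connected region of liquid. It is $k$-sided if it is a disc bounded by $k$ wet arcs joined at cusps. A two-sided border is a lens within a film, and a three-sided border is a threefold vertex. We call a bubble *ordinary, with $n_i$ sides,* if each of its wet arcs bounds a two- or three-sided border, and $n_i$ of the arcs are of the second kind. No angles are assumed.

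**Theorem 3.** *Let $\Delta=(2\pi NTE_0/p)^{1/2}+E_0/p$. Then*
$$
\int_0^T\sum_{i\ {\rm surviving}}\Big|\frac{dA_i}{dt}-\frac\pi3(n_i^{\rm eff}-6)\Big|\,dt\le\Delta , \tag{13}
$$
$$
\int_0^T\sum_{i\ {\rm ordinary}}\Big|\frac{dA_i}{dt}-\frac\pi3(n_i-6)\Big|\,dt\le14\Delta , \tag{14}
$$
*where the sums run over the bubbles that qualify at time $t$.*

Each curve turns by $2\pi$, and the films cancel in the total. With $N(t)\le N$ surviving bubbles, the total wet perimeter $W$ therefore satisfies
$$
pW=2\pi N(t)+\int_{\rm wet}V\,ds . \tag{15}
$$
Put $J=\int_{\rm wet}|V|\,ds$. Cauchy–Schwarz gives $J^2\le WD\le D(2\pi N+J)/p$, whence $J\le(2\pi ND/p)^{1/2}+D/p$. By Eq. (11), $\int_0^TJ\,dt\le\Delta$. By Eq. (10), the difference in Eq. (13) is the integral of $V$ over the wet arcs of bubble $i$. This proves Eq. (13).

For Eq. (14), consider one border, and let $I=\int|V|\,ds$ around it. Its sides have lengths $l_j$ and turning angles $\theta_j=\int_j\kappa\,ds$, with
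$$
pl_j=\theta_j+\int_jV\,ds,\qquad \sum_j\theta_j=(k-2)\pi ,
$$
the second relation being the Gauss–Bonnet theorem. For a lens it follows that $p(l_1+l_2)\le I$.

For a three-sided border we claim that $\sum_j|pl_j-\pi/3|\le14I$. If $I>1/2$, the sum is at most $2\pi+I<14I$. If $I\le1/2$, we use the balance of forces. Let $\hat e_1,\hat e_2,\hat e_3$ be the unit vectors pointing out of the cusps. Since $\oint\nu\,ds=0$, and $-\kappa\nu$ is the derivative of the tangent,
$$
2(\hat e_1+\hat e_2+\hat e_3)=\oint V\nu\,ds .
$$
The sum of any two of these vectors thus has length within $I/2$ of one. That length is $2|\sin(\theta_j/2)|$, where $j$ is the side joining the two cusps.

Since $l_j\ge0$ and the angles sum to $\pi$, we also have $-I\le\theta_j\le\pi+I$. In this range the constraint on the sine forces $|\theta_j-\pi/3|\le I$, which is Plateau's $120^\circ$ rule with an error bound. Then $\sum_j|pl_j-\pi/3|\le4I$, as required.

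By Eq. (10), the difference in Eq. (14) is the sum of $pl_j-\pi/3$ over the bubble's vertex arcs and of $pl_j$ over its lens arcs. Summing over borders bounds the integrand by $14J$, and Theorem 3 is proved.

To interpret the bound, take a dry foam with bubbles of size $\langle r\rangle\gg1/p$, so that $E_0\sim N\langle r\rangle$. Over a coarsening time $T\sim\langle r\rangle^2$, the changes of area predicted by Eq. (1) are of order $N\langle r\rangle^2$ in total, while
$$
\frac{\Delta}{N\langle r\rangle^2}\sim\big(p\langle r\rangle\big)^{-1/2}.
$$
Equation (15) shows that, averaged over time and to the same accuracy, the wet perimeter per bubble is $2\pi/p$ whatever the bubble size. Coarser foams are therefore drier and obey von Neumann's law more closely, reversing the trend found in Ref. [1].

The law in Eq. (13) has the form obtained by Bolton and Weaire [20] for a quasistatic foam with impermeable borders. Here it follows from a field equation, with no assumption of mechanical equilibrium.

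We have shown that one scalar field, with no labels, can keep any number of bubbles apart and make them obey the growth law of a foam. The mechanism needs two properties of the suction. It never pushes on the gas, so bubbles stay thick, and thick bubbles screen it from the films, so the films cannot close.

The results have several limitations.

- They are two-dimensional, and the limits are taken in order, first $\epsilon\to0$ and then $h\to0$. The constants give no practical guidance on resolution.
- We do not bound the time that a bubble spends next to a border with four or more sides. Such bubbles obey Eqs. (10) and (13), but need not obey Eq. (1). A square array with corners of radius $1/p$ has $V=0$ and $pW_i=2\pi$, although $n=4$.
- We have not proved the statistical self-similarity needed to pass from Eq. (1) to $\langle r\rangle\propto t^{1/2}$, or determined the distribution of sides.
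- Since liquid is not conserved, the Lifshitz–Slyozov regime of Ref. [1] lies outside the model.

Equation (3) requires only one array and two convolutions beyond the Allen–Cahn equation, so it is suited to spectral methods. Simulating it would be a natural way to test whether the broad distribution of sides reported in Ref. [1] was caused by wetness.
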